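# The worst-case number of erasures for data movement in flash memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Mateescu, Yaakobi, Bruck, Siegel, Vardy and Wolf showed that the pages of $n$ flash blocks can be permuted with $2n-1$ block erasures. This is worst-case optimal when there is one auxiliary block and blocks are large. We improve the bound when either restriction is dropped. With $\Delta$ auxiliary blocks, we determine the worst case to within two erasures for all $n$ and $\Delta$. It falls from $2n-1$ to $5n/4+O(1)$. For $\Delta\le(1/4-\varepsilon)n$ and large $n$, it is exactly
$$2n+\Delta-1-\big\lfloor\sqrt{4(\Delta-1)(n-1)+1}\big\rfloor.$$
With one auxiliary block and $m$ pages per block, $2n+1-\lceil 2n/(m+2)\rceil$ erasures suffice, which is nearly optimal. All the schemes use only XOR and erase each block at most twice.

## 1. Introduction

### The problem

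We use the model of [1]. There are $n\ge3$ data blocks of $m$ pages each, and $\Delta\ge1$ empty auxiliary blocks of the same size. An instance is a permutation of the $nm$ data pages in which every block sends at least one page to another block.

A solution is a sequence of operations that depends on the permutation but not on the data. An operation either erases a whole block or writes a function of the current memory contents into an empty page. At every moment, the memory contents must determine all the original data. At the end, every page must be at its destination and the auxiliary blocks must be empty.

Let $\mathrm{OPT}_\Delta$ be the least number of erasures for an instance. Let $W(n,m,\Delta)$ be its maximum over all instances, and put $W(n,\Delta)=\max_m W(n,m,\Delta)$.

### Previous results

The main theorem of [1] is that $W(n,m,1)\le 2n-1$, with equality for $m\ge n$. That paper also characterizes $\mathrm{OPT}_1$ by "canonical labellings", proves that computing it is NP-hard, and obtains a 2-approximation.

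Jiang, Langberg, Mateescu and Bruck continued this work. In [2] they gave uncoded algorithms with $O(n\min\{m,\log_\Delta n\})$ erasures, a nearly matching uncoded lower bound, and a coded algorithm of low complexity. In [3] they gave an algorithm over $\mathrm{GF}(2)$ with minimum storage, and a solution for data movement with several auxiliary blocks. (Our account of [2, 3] is based on their abstracts.) We know of no earlier worst-case guarantee below $2n-1$ for coded data movement, for any $\Delta$.

### New results

Define
$$
F(n,\Delta)=
\begin{cases}
2n+\Delta-1-\big\lfloor\sqrt{4(\Delta-1)(n-1)+1}\big\rfloor, & \Delta<(n+3)/4,\\[3pt]
n+1+\lceil (n-1)/4\rceil, & \Delta\ge (n+3)/4.
\end{cases}
$$

**Theorem 1.**

(a) For all $n\ge3$ and $\Delta\ge1$,
$$F(n,\Delta)\le W(n,\Delta)\le F(n,\Delta)+2.$$
The lower bound holds for every $m$ divisible by $n-1$. A solution meeting the upper bound can be found in deterministic polynomial time.

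(b) For every $\varepsilon>0$ there is $n_0$ such that $W(n,\Delta)=F(n,\Delta)$ whenever $n\ge n_0$ and $\Delta\le(1/4-\varepsilon)n$.

(c) Equality also holds whenever $\Delta\ge(n+3)/4$ and $n\equiv2,3\pmod4$.

The bound of [1] is the first point of this tradeoff, since $F(n,1)=2n-1$. A second auxiliary block lowers it by $2\sqrt n-O(1)$. Some values for $n=1000$ follow. They include the erasures of the auxiliary blocks.

| $\Delta$ | 1 | 2 | 11 | $\ge251$ |
|---|---|---|---|---|
| $F(1000,\Delta)$ | 1999 | 1938 | 1811 | 1251 |

The next theorem keeps a single auxiliary block. It improves on $2n-1$ whenever $n\ge m+3$.

**Theorem 2.** For all $m\ge2$,
$$2n+1-2\Big\lceil\frac n{m+1}\Big\rceil\le W(n,m,1)\le 2n+1-\Big\lceil\frac{2n}{m+2}\Big\rceil.$$
A solution meeting the upper bound can be found in deterministic polynomial time.

For $m=64$, a typical block size in [1], the worst case therefore lies between $1.9692n-1$ and $1.9697n+1$.

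Finally, a short reduction from a theorem of Svensson [5] shows that the approximation ratio of [1] is the best possible constant.

**Theorem 3.** Assuming the Unique Games Conjecture, approximating $\mathrm{OPT}_1$ within $2-\varepsilon$ is NP-hard for every $\varepsilon>0$.

A proof of the conjecture has recently been announced [6]. In contrast with Theorem 3, Theorem 1(a) gives approximation ratio $5/4+O(1/n)$ when $\Delta\ge(n+3)/4$.

Section 2 reduces data movement to an ordering problem on digraphs. The main new work is the extremal analysis of that problem in Sections 3–5.

## 2. Reduction to an ordering problem

Let $V$ be the set of data blocks, and let $a(x,y)$ be the number of pages that move from $x$ to $y$. For any function $w$ on ordered pairs, write
$$w(X,Z)=\sum_{x\in X,\,z\in Z}w(x,z),\qquad w(X)=w(X,X).$$

A *list* is a sequence $v_1,\dots,v_s$ of distinct blocks. Put $L_i=\{v_1,\dots,v_{i-1}\}$ and $R_i=\{v_{i+1},\dots,v_s\}$. The *$w$-width* of the list is
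$$\max_i w(R_i,L_i).$$
This is a directed version of modified cutwidth. It is unchanged if we reverse both the list and all arcs. Let $\ell_k$ be the greatest length of a list of $a$-width at most $km$.

**Proposition 4.**
$$\mathrm{OPT}_\Delta=\min_{0\le k<\Delta}\,(2n+1+k-\ell_k).$$
Moreover, a list of length $s$ and $a$-width at most $km$ yields, in polynomial time, a solution with $k+1$ auxiliary blocks and $2n+1+k-s$ erasures. This solution uses only XOR and erases each block at most twice.

For $\Delta=1$ and a large field, this is Theorem 4 of [1]. Binary codes and several auxiliary blocks are studied in [3], so we claim no novelty for the proposition. We prove it for completeness, following the three-phase schedule of [1].

*Proof. Lower bound.* Every data block must be erased at least once. Some auxiliary block must be written, since otherwise the first erasure of a data block loses data. Suppose that $k+1$ auxiliary blocks are written. Let $v_1,\dots,v_s$ be the data blocks erased exactly once, in order of erasure. The solution has at least $2n+1+k-s$ erasures.

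Consider the moment just after $v_i$ is erased. The blocks of $R_i$ hold their initial contents, and each nonempty page in $L_i$ holds its final contents. Exactly $(s-1)m-a(R_i,L_i)$ data pages start in $R_i$ or end in $L_i$. Fix their values. The other $(n-s+1)m+a(R_i,L_i)$ data pages must be determined by the remaining $n-s+k+1$ blocks in use. Hence $a(R_i,L_i)\le km$, and $s\le\ell_k$.

*Upper bound.* Take a list $v_1,\dots,v_s$ of $a$-width at most $km$. Let $y_1,\dots,y_t$ be the other data blocks, and put $N=(t+k+1)m$.

For a data page $D$, set $o(D)=i$ if it starts in $v_i$, and $o(D)=0$ if it starts outside the list. Set $e(D)=i$ if it ends in $v_i$, and $e(D)=s+1$ if it ends outside the list. Associate with $D$ the possibly empty integer interval $\{i:o(D)\le i\le e(D)\}$.

Each $i\in\{1,\dots,s\}$ lies in $(t+1)m+a(R_i,L_i)\le N$ intervals. Each of $0$ and $s+1$ lies in $tm$ intervals. Greedy colouring by left endpoint therefore colours the pages with nonempty intervals using $N$ colours, so that intersecting intervals get different colours. Let $\pi$ be the vector of the XORs of the $N$ colour classes.

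Order the colours in two ways. The first order begins with the colours of the pages starting in $y_1$, then those starting in $y_2$, and so on. The second does the same for the pages ending in $y_1,y_2,\dots$. In each case these $tm$ colours are distinct.

There is a binary $N\times N$ matrix $M$ such that, for every $j$ and in each order, the first $j$ rows and first $j$ colours form an invertible submatrix. To see this, suppose $j-1$ rows have been chosen. The two $j\times j$ determinants are nonzero linear forms $\phi,\psi$ in the next row. Choose $z,z'$ with $\phi(z)=\psi(z')=1$. Both forms equal $1$ on one of $z$, $z'$, $z+z'$, and we take that vector as row $j$.

The solution is as follows.

1. Write the first $(k+1)m$ entries of $M\pi$ into the auxiliary blocks. For $j=1,\dots,t$, erase $y_j$ and fill it with the next $m$ entries.
2. For $i=1,\dots,s$, erase $v_i$ and write its final contents.
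3. For $j=t,\dots,1$, erase $y_j$ and write its final contents. Then erase the auxiliary blocks.

After $y_j$ is erased in phase 1, the pages not stored in uncoded form are those starting in $y_1,\dots,y_j$. There is one in each of the first $jm$ colours of the first order. The first $(k+j)m\ge jm$ entries of $M\pi$ are stored, so these pages can be recovered. The same argument with the second order covers phase 3.

After $v_i$ is erased in phase 2, all of $\pi$ can be recovered. The missing pages are those whose intervals contain $i$. They have distinct colours, so they can be recovered too.

The number of erasures is $k+1+s+2t=2n+1+k-s$. ∎

## 3. The tradeoff to within two erasures

### The lower bound

Let $\sigma(k)$ be the largest $s\le n$ with $\lfloor(s-1)^2/4\rfloor\le k(n-1)$. Since squares are $0$ or $1$ modulo $4$,
$$\sigma(k)=\min\Big\{n,\ 1+\big\lfloor\sqrt{4k(n-1)+1}\big\rfloor\Big\}.$$
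The least $k$ with $\sigma(k)=n$ is $k^*=\lceil(n-1)/4\rceil$. For $k<k^*$ we have $\sigma(k+1)\ge\sigma(k)+1$, because $\lfloor s^2/4\rfloor-\lfloor(s-1)^2/4\rfloor\le n-1$ for $s<n$. It follows that
$$F(n,\Delta)=\min_{0\le k<\Delta}\,(2n+1+k-\sigma(k)),\tag{1}$$
and the minimum is attained at $k=\min\{\Delta-1,k^*\}$.

Suppose every block sends $m/(n-1)$ pages to every other block. Then every list of length $s$ has $a$-width $\lfloor(s-1)^2/4\rfloor\, m/(n-1)$, so $\ell_k=\sigma(k)$. By Proposition 4 and (1), this instance needs exactly $F(n,\Delta)$ erasures.

### The upper bound

For an arbitrary instance, put
$$w(x,y)=\frac{n-1}{m}\,a(x,y)\quad(x\ne y),\qquad w(x,x)=0.$$
All row and column sums of $w$ are at most $n-1$. A list has $a$-width at most $km$ if and only if it has $w$-width at most $k(n-1)$. In this section and the next, "width" means $w$-width. Write $\deg_X(v)=w(v,X)+w(X,v)$.

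**Lemma 5.** For $2\le u\le n$, there is a set $U$ of size $u$ with $w(U)\le u(u-1)$ and $\deg_U(v)\le2(2u-3)$ for all $v\in U$.

*Proof.* Start with $X=V$ and repeatedly delete a vertex of maximum degree until $u$ vertices remain. Each deletion removes weight at least $2w(X)/|X|$, so it preserves $w(X)\le|X|(|X|-1)$. Then exchange a vertex of the set for one outside it as long as this lowers the weight. Call the result $U$, and put $r=u-1$.

If $n\le2r$, every degree is at most $2(n-1)\le2(2r-1)$.

Suppose $n>2r$ and $v\in U$. Local optimality gives $\deg_U(v)\le\deg_{U-v}(y)$ for each of the $n-r$ vertices $y\notin U-v$. These right-hand sides sum to at most $2r(n-1)$. Hence
$$\deg_U(v)\le\frac{2r(n-1)}{n-r}\le2(2r-1).\qquad∎$$

The next lemma extends one good cut to a whole ordering.

**Lemma 6.** Let $S$ be the disjoint union of $P$ and $Q$. Suppose that
$$w(Q,P)\le K,\qquad w(S,P)\le2K,\qquad w(Q,S)\le2K.$$
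Then $S$ has an ordering of width at most $K$.

*Proof.* Put $c(Z)=w(S\setminus Z,Z)$. Let $Z\subseteq P$ have size $z\ge2$ and satisfy $c(Z)\le K$. For $v\in Z$,
$$c(Z-v)=c(Z)-w(S\setminus Z,v)+w(v,Z).$$
The average of this over $v\in Z$ is
$$c(Z)+\frac{w(Z)-c(Z)}z=\Big(1-\frac2z\Big)c(Z)+\frac{w(S,Z)}z\le K.$$
So we can delete the vertices of $P$ one at a time while keeping $c\le K$. Place them in reverse order of deletion. The same argument with all arcs reversed orders $Q$, which we place after $P$. Every prefix $Z$ of the resulting list has $c(Z)\le K$, and $w(R_i,L_i)\le c(L_i)$. ∎

**Lemma 7.** For $2\le s\le n$, there is a list of length $s$ and width at most $K=s(s+2)/4$.

*Proof.* Take a set $S$ of size $s$ from Lemma 5. Put $r=s-1$, $\omega=w(S)$, $d_v=\frac12\deg_S(v)$ and $d(X)=\sum_{v\in X}d_v$. Then $d(S)=\omega\le sr$ and $d_v\le2r-1$.

We use a variant of the Newman–Girvan modularity of a set:
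$$B(X)=w(X)-\frac1{r^2}\sum_{x,y\in X,\ x\ne y}d_xd_y.$$
By Cauchy–Schwarz, $\sum_{x\ne y\in S}d_xd_y\le\omega^2r/s\le\omega r^2$, so $B(S)\ge0$. For $|X|\ge2$,
$$\sum_{v\in X}B(X-v)=(|X|-2)B(X),$$
and $B$ vanishes on sets of size at most one. We can therefore delete all the vertices of $S$ one at a time while keeping $B\ge0$.

Along this chain, $d(X)$ falls from $\omega$ to $0$ in steps of less than $2r$. So some member $X$ satisfies $|d(X)-\omega/2|\le r$. With $X'=S\setminus X$, this gives
$$d(X),\ d(X')\le \omega/2+r\le2K.$$
Put $T=d(X)$. From $B(X)\ge0$ we get $w(X)\ge\big(T^2-(2r-1)T\big)/r^2$. Hence
$$\frac{w(X,X')+w(X',X)}2=T-w(X)\le\frac{T(r^2+2r-1-T)}{r^2}\le\frac{(r+2-1/r)^2}4\le\frac{(r+2)^2-1}4=K.$$
Name the two sets $X,X'$ as $P,Q$ so that $w(Q,P)\le w(P,Q)$. Then $w(Q,P)\le K$, $w(S,P)\le d(P)\le2K$ and $w(Q,S)\le d(Q)\le2K$. Apply Lemma 6. ∎

*Proof of Theorem 1(a).* The lower bound was proved above. For the upper bound, put $s=\sigma(k)-2$. Then
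$$\frac{s(s+2)}4=\frac{(\sigma(k)-1)^2-1}4\le k(n-1).$$
Lemma 7 gives $\ell_k\ge\sigma(k)-2$; the case $s\le1$ is trivial. Now use Proposition 4 and (1).

Each exchange in Lemma 5 lowers an integer page count that is at most $nm$. All other steps are greedy, so the construction runs in polynomial time. ∎

*Proof of Theorem 1(c).* Put $K=\lfloor n^2/4\rfloor$. By averaging, $V$ has a partition into sets $P,Q$ of sizes $\lfloor n/2\rfloor,\lceil n/2\rceil$ with $w(Q,P)\le K$. Both $w(V,P)$ and $w(Q,V)$ are at most $\lceil n/2\rceil(n-1)\le2K$. Lemma 6 orders all of $V$ with width at most $K$. For $n\equiv2,3\pmod4$ we have $K\le k^*(n-1)$, so $\ell_{k^*}=n$. ∎

## 4. The exact tradeoff

We now show that the uniform instance is exactly extremal.

**Theorem 8.** For every $\varepsilon>0$ there is $s_0$ with the following property. If $s_0\le s\le(1-\varepsilon)n$, then every instance has a list of length $s$ and width at most $\lfloor(s-1)^2/4\rfloor$.

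*Proof of Theorem 1(b) from Theorem 8.* Put $k=\Delta-1$. If $k=0$, then $\ell_0\ge2=\sigma(0)$. If $k\ge1$ and $n$ is large, then
$$s_0\le2\sqrt{n-1}\le\sigma(k)\le1+n\sqrt{1-4\varepsilon}\le(1-\varepsilon)n,$$
so Theorem 8 gives $\ell_k\ge\sigma(k)$. Apply Proposition 4 and (1). ∎

The idea behind Theorem 8 is to measure how much the best middle cut gains over the uniform instance. This gain turns out to control every deviation from uniformity. A small gain then allows a greedy ordering, and a large gain allows a biased random ordering.

*Proof of Theorem 8.* We may assume $\varepsilon\le1/2$. Suppose there is a sequence of counterexamples with $s\to\infty$. Asymptotic notation refers to this sequence, and constants in $O(\cdot)$ depend only on $\varepsilon$.

Choose an even $u$ with $(1+\varepsilon/2)s\le u\le(1+\varepsilon)s$. Then $u\le n$. Take $U$ of size $u$ from Lemma 5, and work inside $U$ from now on. Add the same constant from $[0,1]$ to every off-diagonal weight so that $w(U)=u(u-1)$. This can only increase widths, and all degrees in $U$ remain $O(s)$.

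Define a matrix $E$ by $E(x,y)=w(x,y)-1$ for $x\ne y$, and $E(x,x)=0$. Then
$$E(U,U)=0,\qquad\sum_{x,y}|E(x,y)|=O(s^2).$$
Every list of length $s$ satisfies
$$w(R_i,L_i)=(i-1)(s-i)+E(R_i,L_i).\tag{2}$$

Choose disjoint $P,Q\subseteq U$, of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$, that minimize $E(Q,P)$. Put $\mu=-E(Q,P)$. The average of $E(Q,P)$ over all choices is zero, so $\mu\ge0$.

**Step 1. There is a constant $C=C(\varepsilon)\ge1$ such that**
$$|E(X,Z)|\le C\mu\qquad\text{for all }X,Z\subseteq U.\tag{3}$$

Split $U$ into equal halves $A$ and $A'$. Let $q_0$ be the constant vector on $A$ with sum $\lceil s/2\rceil$, and $p_0$ the constant vector on $A'$ with sum $\lfloor s/2\rfloor$. For large $s$, their entries lie in $[\theta,1-\theta]$, where $\theta=\varepsilon/4$. Vectors on $A$ or $A'$ are extended by zero to $U$.

Let $x$ on $A$ and $y$ on $A'$ be vectors with sum zero and entries in $[-\theta,\theta]$. A vector with entries in $[0,1]$ and integer sum $j$ is a convex combination of indicator vectors of $j$-subsets of its support. By bilinearity, the four numbers
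$$(q_0\pm x)^{\mathsf T}E\,(p_0\pm y)+\mu$$
are therefore nonnegative. Their mean is $b+\mu$, where $b=q_0^{\mathsf T}Ep_0$. Each of $x^{\mathsf T}Ep_0$, $q_0^{\mathsf T}Ey$ and $x^{\mathsf T}Ey$ is one quarter of a signed sum of these four numbers. Hence each has absolute value at most $b+\mu$. Also $|b|\le b+2\mu$.

Separating its mean, we can write the indicator of $X\cap A$ as $\xi q_0+x/\theta$, with $0\le\xi\le1/\theta$ and $x$ as above. The same holds for $Z\cap A'$ with $p_0$ and $y$. Thus
$$|E(X\cap A,\,Z\cap A')|\le\theta^{-2}(4b+5\mu).$$
Now average over all splits of $U$. The mean of $b$ is zero. The mean of $E(X\cap A,Z\cap A')$ is $\frac{u}{4(u-1)}E(X,Z)$. This proves (3) with $C=20/\theta^2$.

After passing to a subsequence, either $\mu=o(s^2)$, or $\mu\ge c_1s^2$ for a constant $c_1>0$.

**Step 2. The case $\mu=o(s^2)$.**

Splitting terms by sign, (3) gives, for every $X\subseteq U$,
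$$\sum_{v\in U}|E(X,v)|\le2C\mu,\qquad\sum_{v\in U}|E(v,X)|\le2C\mu.$$
We order $S=P\cup Q$ from the middle outwards, with $P$ first.

Start with $P_j=P$ for $j=|P|$. Given $P_j$, choose $v_j\in P_j$ with
$$|E(S\setminus P_j,v_j)|+|E(v_j,P_j)|\le4C\mu/j,$$
and put $P_{j-1}=P_j-v_j$. Write $g_j=E(S\setminus P_j,P_j)$, so that $g_{|P|}=-\mu$. We have
$$E(R_j,L_j)=g_j-E(S\setminus P_j,v_j),\qquad g_{j-1}=E(R_j,L_j)+E(v_j,P_j).$$
Both quantities are at most $g_j+16C\mu/s$ as long as $j\ge s/4$. Hence $E(R_j,L_j)\le0$ during the first $\lfloor s/(16C)\rfloor$ steps. Order $Q$ in the same way with all arcs reversed.

Put $\lambda=1/(20C)$ and let $s$ be large. If $|i-(s+1)/2|\le\lambda s$, we have shown that $E(R_i,L_i)\le0$. By (2),
$$w(R_i,L_i)\le(i-1)(s-i)\le\lfloor(s-1)^2/4\rfloor.$$
For every other $i$, (2) and (3) give
$$w(R_i,L_i)\le(s-1)^2/4-\lambda^2s^2+C\mu<\lfloor(s-1)^2/4\rfloor.$$
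So the list has the required width, a contradiction.

**Step 3. The case $\mu\ge c_1s^2$: choosing a bias.**

Put $h=s/2$. We find constants $\gamma,\beta>0$ and nonnegative vectors $p,q$ on $U$ such that $p+q\le\mathbf1$, both vectors have sum $h+O(1)$, and
$$q^{\mathsf T}Ep\le-\gamma h^2,\qquad p^{\mathsf T}Ep\le\beta h^2,\qquad q^{\mathsf T}Eq\le\beta h^2,\qquad(\gamma+\beta)^2<4\gamma.\tag{4}$$

Let $\rho=h/u$, so that $1/3\le\rho\le1/(2+\varepsilon)$. Let $\Lambda$ be the maximum of $|E(U,X)|$ and $|E(X,U)|$ over $X\subseteq U$. Pass to a subsequence on which one of the following cases holds. In each, $\eta>0$ is a sufficiently small constant.

*Case (i): $\Lambda\ge c_2s^2$ for a constant $c_2>0$.* Reversing all arcs and complementing $X$ if necessary, we have a set $X$ with $E(U,X)\le-c_2s^2$. Take
$$q=\rho\mathbf1,\qquad p=\rho\mathbf1+\eta\Big(\mathbf1_X-\frac{|X|}u\mathbf1\Big).$$
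Then $q^{\mathsf T}Ep=\rho\eta E(U,X)$, $p^{\mathsf T}Ep=O(\eta s^2)$ and $q^{\mathsf T}Eq=0$. So (4) holds with $\gamma=c_2\eta$ and $\beta=O(\eta)$.

*Case (ii): $\Lambda=o(s^2)$.* Take
$$p=(1-\eta)\rho\mathbf1+\eta\mathbf1_P,\qquad q=(1-\eta)\rho\mathbf1+\eta\mathbf1_Q.$$
Then $q^{\mathsf T}Ep=-\eta^2\mu+o(s^2)$. Both $p^{\mathsf T}Ep$ and $q^{\mathsf T}Eq$ are $O(\eta^2s^2)+o(s^2)$. So (4) holds with $\gamma=c_1\eta^2$ and $\beta=O(\eta^2)$.

**Step 4. The case $\mu\ge c_1s^2$: the random ordering.**

Put $\kappa=\gamma-(\gamma+\beta)^2/4>0$. Treat the vertices $v\in U$ independently. With probability $p_v$, give $v$ a uniform time in $[0,1]$. With probability $q_v$, give it a uniform time in $[1,2]$. Otherwise discard it.

Let $Y(t)$ be the weight of the arcs from vertices with time greater than $t$ to vertices with time at most $t$. For $t\in[0,1]$ and $z=1-t$, (4) gives
$$
\begin{aligned}
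\mathbb E\,Y(t)&=t\,q^{\mathsf T}wp+t(1-t)\,p^{\mathsf T}wp\\
&\le h^2\big[t(1-\gamma)+t(1-t)(1+\beta)\big]+O(s)\\
&\le h^2\big[1-\gamma+(\gamma+\beta)z-z^2\big]+O(s)\\
&\le(1-\kappa)h^2+O(s).
\end{aligned}
$$
The same bound holds for $t\in[1,2]$, with $2-t$ in place of $t$ and $q^{\mathsf T}wq$ in place of $p^{\mathsf T}wp$.

Changing the outcome at one vertex changes $Y(t)$ by $O(s)$. By the Efron–Stein inequality, $\operatorname{Var}Y(t)=O(s^3)$.

Fix a large integer $J$, and cut $[0,2]$ into $2J$ equal intervals. By Chebyshev's inequality, both of the following hold with probability tending to one:

- $Y(t)\le(1-\kappa)h^2+o(s^2)$ at every endpoint $t$;
- every interval contains the times of $h/J+o(s)$ vertices.

Fix such an outcome and list the retained vertices by time. Suppose the time of $v_i$ lies in the interval $(t,t+1/J]$. Every arc from $R_i$ to $L_i$ is either counted in $Y(t)$ or has its head in that interval. The width is therefore at most
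$$(1-\kappa)h^2+O(s^2/J)+o(s^2).$$
The list has length $s+o(s)$. Delete or append $o(s)$ vertices of $U$ to make the length exactly $s$. This increases the width by at most $o(s^2)$. For a large enough constant $J$ and large $s$, the final width is at most
$$(1-\kappa/2)s^2/4<\lfloor(s-1)^2/4\rfloor.$$
This contradiction completes the proof. ∎

## 5. One auxiliary block

Call a list *admissible* if its $a$-width is zero, that is, if no page moves from $v_j$ to $v_i$ when $j\ge i+2$. By Proposition 4,
$$\mathrm{OPT}_1=2n+1-\ell_0,$$
where $\ell_0$ is the greatest length of an admissible list.

For a symmetric digraph, admissible lists correspond to induced linear forests. Akbari et al. [4] proved that an undirected $m$-regular graph has an induced linear forest on at least $2n/(m+1)$ vertices. The following argument gives nearly the same bound without symmetry.

*Proof of Theorem 2.* Two operations preserve admissibility:

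- deleting a block from the list;
- appending one or two new blocks that send no page to the current list.

Use them to lengthen the list for as long as possible, deleting at most one block in each improvement. There are at most $n$ improvements, each found in polynomial time. Let $S$ be the set of blocks in the final list.

For $v\in V$, let $N[v]$ consist of $v$ and all blocks to which $v$ sends a page. No $v$ has $N[v]\cap S=\emptyset$, since it could then be appended.

For each $x\in S$, at most one $v\in V$ has $N[v]\cap S=\{x\}$. Indeed, two such blocks would lie outside $S-x$ and send no page to $S-x$. We could then delete $x$ and append both. (One of the two may be $x$ itself.)

Thus $|N[v]\cap S|\ge1$ for all $v$, with equality for at most $|S|$ blocks. Each block receives $m$ pages, so it lies in at most $m+1$ of the sets $N[v]$. Hence
$$2n-|S|\le\sum_{v\in V}|N[v]\cap S|\le(m+1)|S|.$$
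So $|S|\ge2n/(m+2)$, which proves the upper bound.

For the lower bound, partition the blocks into $\lceil n/(m+1)\rceil$ groups, each of size between $2$ and $m+1$. This is possible because $m\ge2$. Let each block send one page to every other block of its group and keep its remaining pages. An admissible list contains at most two blocks from each group, so $\ell_0\le2\lceil n/(m+1)\rceil$. ∎

*Proof of Theorem 3.* We use the following consequence of [5, Theorem 1.1]. Assuming the Unique Games Conjecture, for every $\eta>0$ it is NP-hard to distinguish between these two cases for an $N$-vertex loopless digraph $G$:

- some induced acyclic subgraph has at least $(1-\eta)N$ vertices;
- every induced acyclic subgraph has at most $\eta N$ vertices.

Create a block for each vertex and one further block $z$. Move one page along each arc of $G$. For each vertex $v$, move $\mathrm{outdeg}(v)+1$ pages from $z$ to $v$, and $\mathrm{indeg}(v)+1$ pages from $v$ to $z$. Each block now sends as many pages as it receives. Add stationary pages so that every block has $m=|E(G)|+N$ pages.

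A topological order of an induced acyclic subgraph is an admissible list. Conversely, deleting $z$ from an admissible list and keeping the odd positions gives an acyclic set in $G$.

Since $\mathrm{OPT}_1=2N+3-\ell_0$, the optimum is at most $(1+\eta)N+3$ in the first case and at least $(2-2\eta)N+2$ in the second. The ratio exceeds $2-\varepsilon$ for small $\eta$ and large $N$. ∎

## 6. Remaining gaps

Outside the ranges of Theorem 1(b) and (c), we determine $W(n,\Delta)$ only to within two erasures. We do not know whether $W(n,\Delta)=F(n,\Delta)$ always holds. We also do not know whether $m+2$ can be replaced by $m+1$ in the upper bound of Theorem 2.
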